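# Chains of subideals of the null and meager ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the possible values of the triple (add, cofin, cof) for the null ideal and for the Rosłanowski–Shelah ideal $\mathcal I_f$. The three cardinals can be distinct, with arbitrarily large gaps. In contrast, ZFC proves $\mathrm{cofin}(\mathcal M)=\mathrm{add}(\mathcal M)$. We also separate the variants of cofin. This answers the three problems posed in *Around cofin*.

## 1. Introduction

Let $\mathcal I$ be a proper $\sigma$-ideal containing all singletons. Borodulin-Nadzieja and Głąb [BG] defined $\mathrm{cofin}(\mathcal I)$ as the least limit length of a strictly increasing sequence of $\sigma$-ideals with union $\mathcal I$. The variants $\mathrm{cofin}^*$, $\mathrm{cofin}^-$ and $\mathrm{cofin}^+$ of [RS] use, respectively, families closed under subsets, ideals, and $\sigma$-ideals containing all singletons. Each is a regular cardinal when defined.

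Let $\mathrm{cv}(\mathcal I)$ be the least number of proper subideals with union $\mathcal I$. These subideals need not form a chain. Then
$$\mathrm{add}(\mathcal I)\le \mathrm{cv}(\mathcal I)\le \mathrm{cofin}^-(\mathcal I)\le \mathrm{cofin}(\mathcal I)\le \mathrm{cofin}^+(\mathcal I). \tag{1}$$
For the first inequality, choose a member of $\mathcal I$ outside each subideal and take the union.

We write $\mathcal N$ and $\mathcal M$ for the null and meager ideals on $2^\omega$. We identify $R\subseteq\omega\times\omega$ with its sequence of sections $R(n)$. Fix a strictly increasing $f\in\omega^\omega$ with $f(0)\ge2$, and put $X_f=\prod_n f(n)$. Let $\mathcal S_f$ consist of all $\varphi$ with $\varphi(n)\subseteq f(n)$ and $|\varphi(n)|/f(n)\to0$. The sets
$$[\varphi]=\{z\in X_f:\exists^\infty n\ z(n)\in\varphi(n)\},\qquad \varphi\in\mathcal S_f,$$
form a base of a $\sigma$-ideal $\mathcal I_f$ [RS, 3.3–3.4].

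### Previous results

Borodulin-Nadzieja and Głąb proved $\mathrm{add}\le\mathrm{cofin}\le\mathrm{cof}$ and asked whether the first inequality can be strict. Rosłanowski and Shelah [RS, Theorem 3.14] showed that it can. For uncountable regular $\kappa<\lambda=\lambda^\kappa$, they obtained a model of $\mathrm{MA}_{<\kappa}(\mathrm{ccc})$ and $\mathrm{MA}(\sigma\text{-centered})$ in which
$$\mathrm{add}(\mathcal I_f)=\kappa,\qquad \mathrm{cofin}^-(\mathcal I_f)\ge\kappa^+,\qquad \mathfrak c=\lambda .$$
I know of no later improvement. They asked whether the following are consistent.

- **Problem 4.1.** $\mathrm{add}(\mathcal I)<\mathrm{cofin}(\mathcal I)<\mathrm{cof}(\mathcal I)$ for $\mathcal I=\mathcal M$ or $\mathcal I=\mathcal N$. Even the first inequality alone was left open.
- **Problem 4.2.** $\mathrm{add}(\mathcal I_f)=\aleph_\alpha<\aleph_{\alpha+\omega}\le\mathrm{cofin}^-(\mathcal I_f)$.
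- **Problem 4.3.** Each of $\mathrm{cofin}^*<\mathrm{cofin}^-$, $\mathrm{cofin}^-<\mathrm{cofin}$ and $\mathrm{cofin}<\mathrm{cofin}^+$, for some $\sigma$-ideal with a Borel base.

### New results

**Theorem A.** Let $\kappa\le\lambda$ be uncountable regular cardinals, and let $\theta$ be an infinite cardinal with $\theta^{<\lambda}=\theta$. There is a ccc forcing which forces $\mathrm{MA}_{<\kappa}(\mathrm{ccc})$, $\mathrm{cov}(\mathcal M)=\mathfrak c=\theta$ and, for both $\mathcal I=\mathcal N$ and $\mathcal I=\mathcal I_f$,
$$\mathrm{add}(\mathcal I)=\kappa,\qquad \mathrm{cv}(\mathcal I)=\mathrm{cofin}^-(\mathcal I)=\mathrm{cofin}(\mathcal I)=\mathrm{cofin}^+(\mathcal I)=\lambda,\qquad \mathrm{cof}(\mathcal I)=\theta .$$
It can be chosen to force, in addition, either one of the following:

- (a) $\mathrm{non}(\mathcal M)=\kappa$;
- (b) $\mathrm{MA}(\sigma\text{-centered})$, provided that $\theta^{<\theta}=\theta$ and that $\lambda$ is a successor cardinal or equals $\theta$.

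**Theorem B (ZFC).**

1. $\mathrm{cofin}^-(\mathcal M)=\mathrm{cofin}(\mathcal M)=\mathrm{cofin}^+(\mathcal M)=\mathrm{add}(\mathcal M)$.
2. For $\mathcal I\in\{\mathcal N,\mathcal I_f\}$ we have $\mathrm{cofin}^-(\mathcal I)=\mathrm{cofin}(\mathcal I)=\mathrm{cofin}^+(\mathcal I)\le\mathrm{cf}(\mathrm{cof}(\mathcal I))$.

**Theorem C.** There are proper $\sigma$-ideals $\mathcal K,\mathcal L$ on $2^\omega$, with Borel bases and containing all singletons, such that in the models of Theorem A with $\kappa<\lambda$,
$$\mathrm{cofin}^*(\mathcal N)<\mathrm{cofin}^-(\mathcal N),\qquad \mathrm{cofin}^-(\mathcal K)<\mathrm{cofin}(\mathcal K),\qquad \mathrm{cofin}(\mathcal L)<\mathrm{cofin}^+(\mathcal L).$$

Adding a Cohen subset of $\lambda$ makes $\lambda^{<\lambda}=\lambda$. So Theorem A(b) with $\theta=\lambda$ gives the conclusion of the Rosłanowski–Shelah theorem with $\lambda$ in place of $\kappa^+$, and for $\mathcal N$ as well as $\mathcal I_f$.

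The range of values in Theorem A is optimal. By Theorem B, a triple $(\mathrm{add},\mathrm{cofin},\mathrm{cof})=(\kappa,\lambda,\theta)$ for either ideal must have $\kappa,\lambda$ uncountable and regular with $\kappa\le\lambda\le\mathrm{cf}(\theta)$. Under GCH every such triple satisfies the hypothesis of Theorem A.

The triple $(\aleph_1,\aleph_{\omega+1},\aleph_{\omega+2})$ answers Problem 4.2, and Problem 4.1 for $\mathcal N$, positively. Theorem B answers Problem 4.1 for $\mathcal M$ negatively. Theorem C answers Problem 4.3.

The main idea is to add many slaloms at once, so that the unions of *pairs* of them capture prescribed reals. The forcing that does this has precaliber $\aleph_1$, and it does not depend on the subideals to be defeated.

**Conventions.** Stronger conditions are smaller. To bound a variant of cofin by a regular $\nu$, it suffices to find a weakly increasing $\nu$-chain of proper subfamilies of the right kind with union $\mathcal I$, since such a chain has a strictly increasing cofinal subchain.

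## 2. The meager ideal

*Proof of Theorem B(1).* For $x\in2^\omega$ and a partition $\Pi=\langle I_n:n<\omega\rangle$ of $\omega$ into finite intervals of length at least 2, put
$$M(x,\Pi)=\{y:\forall^\infty n\ \ y{\restriction}I_n\ne x{\restriction}I_n\},\qquad K(x,\Pi)=\{y:\forall n\ \ y{\restriction}I_n\ne x{\restriction}I_n\}.$$
The sets $M(x,\Pi)$ form a base of $\mathcal M$ [Bl, Theorem 5.2]. The set $K(x,\Pi)$ is nonempty, perfect and meager. If $U$ is a nonempty relatively open subset of $K(x,\Pi)$, then every point of $M(x,\Pi)$ is a finite modification of a point of $U$.

Let $\kappa=\mathrm{add}(\mathcal M)$, and let $A_\xi$ ($\xi<\kappa$) be meager sets with nonmeager union. Choose $M_\xi=M(x_\xi,\Pi_\xi)\supseteq\bigcup_{\eta\le\xi}A_\eta$ and put $K_\xi=K(x_\xi,\Pi_\xi)$. Define
$$\mathcal J_\xi=\{A\in\mathcal M: A\cap K_\eta\text{ is meager in }K_\eta\text{ for all }\eta\ge\xi\}.$$
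These are increasing $\sigma$-ideals containing all singletons, and $K_\xi\in\mathcal M\setminus\mathcal J_\xi$.

Given $A\in\mathcal M$, choose a meager $F_\sigma$ set $F\supseteq A$ closed under finite modifications. If $A\cap K_\eta$ is nonmeager in $K_\eta$, then $F$ contains a nonempty relatively open subset of $K_\eta$, and so $M_\eta\subseteq F$. This cannot happen for unboundedly many $\eta$. Hence $A$ belongs to some $\mathcal J_\xi$.

Thus $\mathrm{cofin}^+(\mathcal M)\le\kappa$, and (1) finishes the proof. ∎

## 3. Slaloms

In Sections 3–6, $\mathcal I$ is either $\mathcal N$ or $\mathcal I_f$.

A *slalom* is a set $S\subseteq\omega\times\omega$ with $|S(n)|\le2^n$ for all $n$. We write $x\in^*R$ if $x(n)\in R(n)$ for almost all $n$. A function $x\in\omega^\omega$ is identified with its graph, which is a slalom.

The first lemma is the usual slalom coding (compare [BJ, §2.3]).

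**Lemma 1.** One can assign a set $B_S\in\mathcal I$ to each slalom $S$ so that:

1. the sets $B_x$, $x\in\omega^\omega$, form a base of $\mathcal I$;
2. if $x\in^*S_0\cup\dots\cup S_k$, then $B_x\subseteq B_{S_0}\cup\dots\cup B_{S_k}$.

*Proof.* For $\mathcal N$, let $\langle C_{n,j}:j<\omega\rangle$ list the clopen sets of measure at most $4^{-n}$, and put
$$B_S=\limsup_n\bigcup_{j\in S(n)}C_{n,j}.$$
This set is null by the Borel–Cantelli lemma, and clause 2 is clear. Every null set lies in the limsup of a sequence of clopen sets whose measures sum to at most 1. Group this sequence into consecutive finite blocks, the $n$-th of total measure at most $4^{-n}$. This gives clause 1.

For $\mathcal I_f$, let $\langle C_{n,j}:j<\omega\rangle$ list the finite sets $C\in\mathcal S_f$ with $|C(i)|\le4^{-n}f(i)$ for all $i$. Put
$$\varphi_S=\bigcup_n\bigcup_{j\in S(n)}C_{n,j},\qquad B_S=[\varphi_S].$$
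For every $m$ we have $\limsup_i|\varphi_S(i)|/f(i)\le\sum_{n\ge m}2^{-n}$, so $\varphi_S\in\mathcal S_f$. Cutting any $\varphi\in\mathcal S_f$ along a sufficiently fast interval partition shows that $\varphi=\varphi_x$ for some $x$. Under the hypothesis of clause 2, the set $\varphi_x\setminus\bigcup_{l\le k}\varphi_{S_l}$ is finite, which gives the inclusion. ∎

The next lemma reduces countable covers to finite ones. The use of independent sets in part (b) comes from the proof of Bartoszyński's characterization of $\mathrm{add}(\mathcal N)$; see [BJ, §2.3].

**Lemma 2.**

(a) Suppose $\varphi,\varphi_0,\varphi_1,\ldots\in\mathcal S_f$ and $[\varphi]\setminus\bigcup_l[\varphi_l]$ is countable. Then $\varphi\setminus\bigcup_{l\le k}\varphi_l$ is finite for some $k$.

(b) There are null sets $N_x$ ($x\in\omega^\omega$) and slaloms $S_A$ ($A\in\mathcal N$), with $S_\emptyset=\emptyset$, such that the following holds. If $A_0,A_1,\ldots\in\mathcal N$ and $N_x\setminus\bigcup_lA_l$ is countable, then $x\in^*\bigcup_{l\le k}S_{A_l}$ for some $k$.

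*Proof.* (a) Put $\psi_k=\bigcup_{l\le k}\varphi_l$, and suppose that the conclusion fails. Choose integers $n_k$ with $n_{k+1}>n_k+1$ such that $\varphi(n_k)\not\subseteq\psi_k(n_k)$ and $|f(n)\setminus\psi_k(n)|\ge2$ for all $n\ge n_k$. There are continuum many $z\in X_f$ such that, for all $k$, we have $z(n_k)\in\varphi(n_k)$ and $z(n)\notin\psi_k(n)$ for $n_k\le n<n_{k+1}$. They all lie in $[\varphi]\setminus\bigcup_l[\varphi_l]$.

(b) Give $Y=2^{\omega\times\omega}$ the product measure $\Pr$ under which $G_{n,j}=\{z:z(n,j)=1\}$ has measure $p_n=(n+2)^{-2}$. This measure is nonatomic, so by the measure isomorphism theorem we may work in $Y$. Put $N_x=\limsup_nG_{n,x(n)}$, a null set.

Let $O$ be open and let $C$ be nonempty and clopen. For each $n$ such that $C$ does not depend on the coordinates $(n,j)$, put
$$R_{O,C}(n)=\Big\{j:\Pr(O\mid C\cap G_{n,j})>\Pr(O\mid C)+\tfrac1{n+2}\Big\}.$$
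The functions $(1_{G_{n,j}}-p_n)/\sqrt{p_n(1-p_n)}$, $j<\omega$, are orthonormal for $\Pr(\cdot\mid C)$. For $j\in R_{O,C}(n)$, the corresponding coefficient of $1_O$ is at least $\sqrt{p_n}/(n+2)=(n+2)^{-2}$. Bessel's inequality gives $|R_{O,C}(n)|\le(n+2)^4$.

For each null $A$ fix open sets $O_{A,i}\supseteq A$ of measure less than $2^{-i}$. Since $n(n+2)^4\le2^n$ for large $n$, there is a slalom $S_A$ such that, for all $i$ and $C$, we have $R_{O_{A,i},C}(n)\subseteq S_A(n)$ for almost all $n$. For $A=\emptyset$ take all these sets empty.

Suppose $x\notin^*\bigcup_{l\le k}S_{A_l}$ for every $k$, and let $w_0,w_1,\ldots\in Y$. We construct nonempty clopen sets $Y=C_0\supseteq C_1\supseteq\cdots$ and sets $O_k\in\{O_{A_k,i}:i<\omega\}$ such that
$$\sum_{l<k}\Pr(O_l\mid C_k)<1. \tag{2}$$
Given $C_k$, choose $O_k$ so small that $\sum_{l\le k}\Pr(O_l\mid C_k)<1$. Take a large $n\ge k$ with $x(n)\notin\bigcup_{l\le k}S_{A_l}(n)$. Replacing $C_k$ by $C_k\cap G_{n,x(n)}$ increases the sum by at most $(k+1)/(n+2)$, so the sum stays below 1. It still does after we remove a sufficiently small clopen neighborhood of $w_k$. Partition what remains into nonempty clopen sets of diameter less than $2^{-k}$. By averaging, one of them can serve as $C_{k+1}$.

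The point of $\bigcap_kC_k$ lies in $N_x$ and differs from every $w_k$. It lies in no $O_l$, since otherwise $C_k\subseteq O_l$ for some $k>l$, contrary to (2). So $N_x\setminus\bigcup_lA_l$ is uncountable. ∎

*Proof of Theorem B(2).* The proper initial segments of a base enumerated in type $\mathrm{cof}(\mathcal I)$ generate proper subideals. So $\mathrm{cofin}^-(\mathcal I)\le\mathrm{cf}(\mathrm{cof}(\mathcal I))$.

Now let $\langle\mathcal J_\xi\rangle$ be a chain of proper subideals with union $\mathcal I$. We define a new chain $\langle\mathcal J'_\xi\rangle$.

- For $\mathcal I_f$, let $\mathcal J'_\xi$ be the $\sigma$-ideal generated by the singletons and the sets $[\varphi]\in\mathcal J_\xi$. By Lemma 2(a), $[\varphi]\notin\mathcal J_\xi$ implies $[\varphi]\notin\mathcal J'_\xi$.
- For $\mathcal N$, let $\mathcal J'_\xi$ be the $\sigma$-ideal generated by the singletons and the null sets $A$ with $B_{S_A}\in\mathcal J_\xi$. By Lemmas 1 and 2(b), $B_x\notin\mathcal J_\xi$ implies $N_x\notin\mathcal J'_\xi$.

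In both cases the $\mathcal J'_\xi$ are proper $\sigma$-subideals containing all singletons, and their union is $\mathcal I$. Hence $\mathrm{cofin}^+(\mathcal I)\le\mathrm{cofin}^-(\mathcal I)$. ∎

## 4. Capturing reals by pairs of slaloms

A set of conditions is *centered* if each finite subset has a common extension. A poset is *$\mu$-centered* if it is a union of $\mu$ centered sets. It has *precaliber $\nu$* if every $\nu$-sequence of conditions has a centered subsequence of length $\nu$. We use the Hewitt–Marczewski–Pondiczery theorem (HMP): for infinite $\mu$, a product of at most $2^\mu$ discrete spaces of size at most $\mu$ has a dense subset of size at most $\mu$.

Let $T$ be a graph in which each edge $ab$ is labelled by a sequence $\langle x_{ab,i}:i<\omega\rangle$ of elements of $\omega^\omega$.

**Definition.** A condition in $\mathbb Q(T)$ is a triple $p=(n_p,F_p,\langle s^p_a:a\in F_p\rangle)$, where
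$$F_p\subseteq T,\qquad |F_p|\le n_p<\omega,\qquad s_a^p\in\prod_{m<n_p}[\omega]^{\le2^m}.$$
We call $n_p$ the *height* and the $s^p_a$ the *stems*. Put $q\le p$ if $n_q\ge n_p$, $F_q\supseteq F_p$, the stem $s^q_a$ extends $s^p_a$ for each $a\in F_p$, and
$$x_{ab,i}(m)\in s_a^q(m)\cup s_b^q(m)\quad\text{for all edges $ab$ inside $F_p$ and all } i<n_p\le m<n_q .$$

This relation is transitive. The poset resembles the finite-condition forcing for a family of eventually different functions studied by Zapletal [Z].

**Lemma 3.**

1. $\mathbb Q(T)$ adds slaloms $S_a$ ($a\in T$) such that $x_{ab,i}\in^*S_a\cup S_b$ for all edges $ab$ and all $i$.
2. $\mathbb Q(T)$ has precaliber $\nu$ for every uncountable regular $\nu$. In particular it is ccc.
3. For every $A\subseteq T$, the set $\mathbb Q(A)=\{p:F_p\subseteq A\}$ is a complete subposet. Hence every real in the extension is added by a countable complete subposet.
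4. Suppose $\mu$ is infinite, $|T|\le2^\mu$, and the edges can be oriented so that each vertex has at most $\mu$ out-neighbors. Then $\mathbb Q(T)$ is $\mu$-centered.

*Proof.* We begin with an amalgamation rule. Let $p_1,\dots,p_k$ have the same height $n$ and the same stems at common vertices, and put $F=\bigcup_lF_{p_l}$. Suppose that

$(*)$ each $a\in F$ is assigned a set $N_a$ of fewer than $n$ of its neighbors, and every edge $ab$ lying inside some $F_{p_l}$ has $b\in N_a$ or $a\in N_b$.

Extend the stems at levels $m\ge n$ by
$$s_a(m)=\{x_{ab,i}(m):b\in N_a,\ i<n\}. \tag{3}$$
These sets have size at most $n(n-1)\le2^m$. We obtain a common extension of $p_1,\dots,p_k$ with vertex set $F$ and any prescribed height $\ge\max(n,|F|)$.

*Clause 1.* Apply the rule with $k=1$, letting $N_a$ consist of all neighbors of $a$ in $F_{p_1}$. This shows that heights can be increased. When $n_p>|F_p|$, a new vertex can be added with a stem of empty sets. So the generic stems form slaloms, which have the required property by the definition of the order.

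*Clause 2.* Given $\nu$ conditions, pass to $\nu$ of them which have the same height, whose vertex sets form a $\Delta$-system with root $R$, and which have the same stems on $R$. Any finitely many of these satisfy $(*)$. For $a\in R$, let $N_a$ be its neighbors in $R$. For $a\in F_{p_l}\setminus R$, let $N_a$ be its neighbors in $F_{p_l}$.

*Clause 3.* Let $p{\restriction}A$ be obtained from $p$ by deleting the vertices outside $A$. If $r$ extends two members of $\mathbb Q(A)$, so does $r{\restriction}A$. It remains to show that every $q\in\mathbb Q(A)$ with $q\le p{\restriction}A$ is compatible with $p$.

Build $r$ with vertex set $F_p\cup F_q$ and height $\max(n_q,|F_p\cup F_q|)$ as follows.

- For $a\in F_p\setminus A$, extend $s_a^p$ by (3), with $n=n_p$ and $N_a$ the neighbors of $a$ in $F_p$.
- For $a\in F_q$, extend $s_a^q$ by (3), with $n=n_q$ and $N_a$ the neighbors of $a$ in $F_q$.

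Then $r\le q\le p{\restriction}A$, so the requirements of $p$ for edges inside $A$ are met. Every other edge inside $F_p$ has an endpoint in $F_p\setminus A$, whose stem meets the requirement. Hence $r\le p$. The last assertion of clause 3 follows from the ccc.

*Clause 4.* Associate with $p$ the finite function which sends $a\in F_p$ to the pair consisting of $s_a^p$ and the set of out-neighbors of $a$ in $F_p$. There are at most $\mu$ possible values at each $a$. By HMP there are $\mu$ total functions such that each of these finite functions is contained in one of them. Finitely many conditions of the same height which follow the same total function satisfy $(*)$, with $N_a$ the prescribed set of out-neighbors. ∎

Now let $\lambda$ be uncountable and regular. Let $T_\lambda$ be the set of all sequences of length less than $\lambda$ of elements of $(\omega^\omega)^\omega$. Join $a$ and $b$ when $a$ is a proper initial segment of $b$, and label this edge by $b(\mathrm{lh}(a))$. Put $\mathbb Q_\lambda=\mathbb Q(T_\lambda)$.

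This poset has size $\mathfrak c^{<\lambda}$. If $\lambda=\mu^+$, it is $\mu$-centered by Lemma 3(4): orient each edge towards the shorter sequence.

The next proof adapts Kurepa's classical diagonal argument for trees of sequences.

**Lemma 4.** Let $V'$ be a ccc extension of $V$ containing a $\mathbb Q_\lambda^V$-generic filter over $V$. Let $\mu<\lambda$, and let $\langle x_\zeta:\zeta<\mu\rangle\in V$ be a sequence in $\omega^\omega$. In $V'$, for every function $h$ from the set of slaloms to $\mu$, there are slaloms $S,S'$ and $\zeta<\mu$ with
$$h(S)=h(S')=\zeta\qquad\text{and}\qquad x_\zeta\in^*S\cup S'.$$

*Proof.* Let $S_a$ ($a\in T_\lambda^V$) be the generic slaloms. By the ccc there is a function $H\in V$ such that each $H(a)$ is a countable subset of $\mu$ containing $h(S_a)$.

In $V$, define $b:\lambda\to(\omega^\omega)^\omega$ by recursion, letting $b(\gamma)$ enumerate $\{x_\zeta:\zeta\in H(b{\restriction}\gamma)\}$.

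In $V'$ there are $\gamma<\gamma'<\lambda$ and $\zeta<\mu$ with $h(S_{b\restriction\gamma})=h(S_{b\restriction\gamma'})=\zeta$. The edge between $b{\restriction}\gamma$ and $b{\restriction}\gamma'$ has label $b(\gamma)$, and $x_\zeta$ occurs in this label. Apply Lemma 3(1). ∎

## 5. An upper bound

Put $g=f$ if $\mathcal I=\mathcal I_f$. If $\mathcal I=\mathcal N$, put $g(n)=4^{n+1}$ and identify $X_g=\prod_ng(n)$ with $2^\omega$ by the natural measure-preserving homeomorphism. In both cases, for $y\in X_g$,
$$E_y=\{z\in X_g:\exists^\infty n\ z(n)=y(n)\}$$
is a comeager member of $\mathcal I$.

The next lemma evaluates names along centered sets, as in the Judah–Shelah preservation argument for centered forcing [JS].

**Lemma 5.** Let $\lambda$ be uncountable and regular in a generic extension $W$. Let $\langle W_\xi:\xi<\lambda\rangle$ be an increasing sequence of intermediate models, definable in $W$, with $f\in W_0$. Suppose that every real of $W$ lies in some $W_\xi$, and that $W$ contains a Cohen real over each $W_\xi$. Then every $\mu$-centered poset in $W$ with $\mu<\lambda$, including the trivial poset, forces $\mathrm{cofin}^-(\mathcal I)\le\lambda$.

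*Proof.* The poset preserves the regularity of $\lambda$. In $W$, cover the nonzero elements of its Boolean completion by ultrafilters $D_i$, $i<\mu$. For a name $\dot R$ for a subset of $\omega\times\omega$, put
$$\dot R^i=\{(n,j):\|(n,j)\in\dot R\|\in D_i\}.$$
In the extension, let $\mathcal R_\xi$ be the set of values of names $\dot R$ such that $\dot R^i\in W_\xi$ for all $i<\mu$. The families $\mathcal R_\xi$ increase and are closed under finite unions. They exhaust $\mathcal P(\omega\times\omega)$ because $\mu<\lambda$.

Let $y_\xi\in X_g\cap W$ be Cohen over $W_\xi$. We claim:
$$\text{if $R\in\mathcal R_\xi$ and $g(n)\not\subseteq R(n)$ for almost all $n$, then $y_\xi\notin^*R$.} \tag{4}$$
Otherwise, take a name $\dot R$ witnessing $R\in\mathcal R_\xi$. For some $m$, some condition forces that $y_\xi(n)\in\dot R(n)$ and $g(n)\not\subseteq\dot R(n)$ for all $n\ge m$. Choose $D_i$ containing that condition. Since each $g(n)$ is finite, we get $y_\xi(n)\in\dot R^i(n)$ and $g(n)\not\subseteq\dot R^i(n)$ for all $n\ge m$. This puts $y_\xi$ in a closed nowhere dense set coded in $W_\xi$, a contradiction.

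For $\mathcal I_f$, let $\mathcal J_\xi$ be the ideal generated by the sets $[\varphi]$ with $\varphi\in\mathcal S_f\cap\mathcal R_\xi$. By (4) and Lemma 2(a), $E_{y_\xi}\notin\mathcal J_\xi$.

For $\mathcal N$, let $\mathcal J_\xi$ be the ideal generated by the null sets $A$ with $S_A\in\mathcal R_\xi$. A finite union of slaloms has fewer than $4^{n+1}$ elements at almost every level $n$. So $N_{y_\xi}\notin\mathcal J_\xi$ by (4) and Lemma 2(b).

In both cases we have a $\lambda$-chain of proper subideals with union $\mathcal I$. ∎

## 6. Proof of Theorem A

We use two standard facts about finite support iterations of ccc posets.

**(F1)** If $\kappa$ is uncountable and regular and each iterand is forced to have precaliber $\kappa$, then the iteration has precaliber $\kappa$.

At limit steps this is the $\Delta$-system lemma. At a successor step, take conditions $(p_\xi,\dot q_\xi)$, $\xi<\kappa$. Some $p$ forces that $\kappa$ many $p_\xi$ lie in the generic filter. So $p$ forces that the $\dot q_\xi$ are centered on some set $\dot Z$ of $\kappa$ such indices. For $\kappa$ many $\xi$ choose $r_\xi\le p,p_\xi$ forcing $\xi\in\dot Z$, and pass to a centered subsequence of the $r_\xi$.

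**(F2)** If $\mu$ is infinite, each iterand is forced to be $\mu$-centered, and the length is less than $(2^\mu)^+$, then the iteration is $\mu$-centered.

Indeed, for a dense set of conditions $p$, each $p{\restriction}\alpha$ with $\alpha\in\mathrm{supp}(p)$ decides the index of a centered piece containing $p(\alpha)$. Finitely many such conditions whose indices agree have a common extension. Now apply HMP.

### The iteration

Put $\nu=\lambda$ in case (a) and $\nu=\theta$ in case (b). In either case $\nu$ is regular. We use a finite support iteration $\langle\mathbb P_\alpha:\alpha\le\delta\rangle$ of length $\delta=\theta\cdot\nu$, divided into $\nu$ blocks of length $\theta$. Write $V_\alpha$ for the model at stage $\alpha$. Each block does the following.

1. It adds $\theta$ Cohen reals in one step.
2. It forces with the poset $\mathbb Q_\lambda$ of the current model.
3. By bookkeeping, it runs through all posets on ordinals less than $\kappa$ from the model at the start of the block, and forces with each one that is still ccc. In case (b), it also forces with all $\sigma$-centered posets on ordinals less than $\theta$ from that model.

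We have $\theta^{<\lambda}=\theta$, and $\theta^{<\theta}=\theta$ in case (b). By induction, each $\mathbb P_\alpha$ is ccc with a dense subset of size at most $\theta$, each block has only $\theta$ names to consider, and $V_\alpha\models\mathfrak c=\mathfrak c^{<\lambda}=\theta$ for $0<\alpha\le\delta$.

Since $\mathrm{cf}(\delta)=\nu$, every sequence of fewer than $\nu$ reals or ordinals in $V_\delta$ appears at an earlier stage. Hence $V_\delta$ satisfies $\mathrm{MA}_{<\kappa}(\mathrm{ccc})$, and in case (b) it satisfies $\mathrm{MA}(\sigma\text{-centered})$. We now compute the invariants in $V_\delta$.

### Step 1: $\mathrm{cv}(\mathcal I)\ge\lambda$

Suppose that $\mathcal I$ is the union of proper subideals $\mathcal J_\zeta$, $\zeta<\mu$, where $\mu<\lambda$. By Lemma 1, choose $x_\zeta$ with $B_{x_\zeta}\notin\mathcal J_\zeta$. For each slalom $S$ choose $h(S)<\mu$ with $B_S\in\mathcal J_{h(S)}$.

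The sequence $\langle x_\zeta:\zeta<\mu\rangle$ lies in some $V_\alpha$ over which we force with $\mathbb Q_\lambda$. Lemma 4, applied to $V_\alpha\subseteq V_\delta$, gives $S,S',\zeta$ with
$$B_{x_\zeta}\subseteq B_S\cup B_{S'}\in\mathcal J_\zeta .$$
This is a contradiction.

### Step 2: $\mathrm{cofin}^+(\mathcal I)\le\lambda$

By Theorem B(2), it is enough to bound $\mathrm{cofin}^-(\mathcal I)$. If $\nu=\lambda$, apply Lemma 5 with $W=V_\delta$, $W_\xi=V_{\theta\cdot\xi}$ and the trivial poset.

Otherwise we are in case (b) with $\lambda=\mu^+<\theta$. Take $W=V_1$. Split the first $\theta$ Cohen reals into $\lambda$ infinite groups, and let $W_\xi$ be the extension by the first $\xi$ groups. From stage 1 onwards we have $\theta\le2^\mu$. Every later iterand is $\mu$-centered: this holds for the Cohen posets by HMP, for $\mathbb Q_\lambda$ by Lemma 3(4), and trivially for $\sigma$-centered posets and posets of size less than $\kappa\le\mu^+$. By (F2), $V_\delta$ is a $\mu$-centered extension of $W$, and Lemma 5 applies.

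By (1), Steps 1 and 2 show that $\mathrm{cv}$, $\mathrm{cofin}^-$, $\mathrm{cofin}$ and $\mathrm{cofin}^+$ of $\mathcal I$ all equal $\lambda$.

### Step 3: $\mathrm{add}(\mathcal I)=\kappa$

$\mathrm{MA}_{<\kappa}(\mathrm{ccc})$ implies $\mathrm{add}(\mathcal N)\ge\kappa$. So fewer than $\kappa$ sets $N_x$ lie in a single null set $A$, and by Lemma 2(b) all the corresponding $x$ satisfy $x\in^*S_A$. Lemma 1 now gives $\mathrm{add}(\mathcal I)\ge\kappa$.

For the converse, the first iterand adds Cohen reals $y_\xi\in X_g$ ($\xi<\kappa$) such that, in $V_1$, any uncountably many of them form a somewhere dense set. All iterands have precaliber $\kappa$. By (F1), so does the rest of the iteration over $V_1$. We show that the sets $E_{y_\xi}$ cover $X_g$ in $V_\delta$.

Work in $V_1$, and suppose that $p$ forces $\dot z\in X_g\setminus\bigcup_\xi E_{y_\xi}$. Choose $p_\xi\le p$ and $m_\xi$ such that $p_\xi$ forces $\dot z(n)\ne y_\xi(n)$ for all $n\ge m_\xi$. There is $Z\in[\kappa]^\kappa$ on which $m_\xi$ has a constant value $m$ and the $p_\xi$ are centered.

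The set $\{y_\xi:\xi\in Z\}$ is somewhere dense. So there are $n\ge m$ and a finite $u\subseteq Z$ with $\{y_\xi(n):\xi\in u\}=g(n)$. A common extension of the $p_\xi$, $\xi\in u$, leaves no possible value for $\dot z(n)$. This contradiction proves $\mathrm{add}(\mathcal I)\le\kappa$.

### Step 4: $\mathrm{cov}(\mathcal M)=\theta$, and $\mathrm{non}(\mathcal M)=\kappa$ in case (a)

In case (b), $\mathrm{MA}(\sigma\text{-centered})$ gives $\mathrm{cov}(\mathcal M)=\theta$.

In case (a), let $\Lambda\in V_1$ be the set of the first $\theta$ Cohen reals. We show by induction on $\alpha\ge1$ that, in $V_\alpha$, every nowhere dense subset of $\Lambda$ has size less than $\kappa$. This holds in $V_1$, where $\Lambda$ is a Luzin set. Regard $V_1$ as the ground model, with generic filter $G$. Note that being nowhere dense is absolute for a given set of reals. Let $F=\dot F^G$ be a closed nowhere dense set coded in $V_\alpha$.

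- If $\mathrm{cf}(\alpha)>\omega$, then $F$ is coded at an earlier stage.
- If $\alpha=\beta+1$, then $F$ is coded in $V_\beta[H]$, where $H$ is generic for a poset of size less than $\kappa$. For $\mathbb Q_\lambda$ this is Lemma 3(3). Taking a name $\dot F$ for that poset, we have
$$\Lambda\cap F=\bigcup_{q\in H}\{x\in\Lambda:q\Vdash x\in\dot F\}.$$
This is a union of fewer than $\kappa$ nowhere dense sets, each in $V_\beta$.
- If $\alpha=\sup_n\alpha_n$ with $1\le\alpha_n<\alpha$, then
$$\Lambda\cap F=\bigcup_n\{x\in\Lambda:\exists p\in G\cap\mathbb P_{\alpha_n}\ \ p\Vdash_{\mathbb P_\alpha}x\in\dot F\}.$$
The $n$-th set is nowhere dense and lies in $V_{\alpha_n}$.

In each case $|\Lambda\cap F|<\kappa$, by the induction hypothesis and the regularity of $\kappa$.

Thus every meager set in $V_\delta$ contains fewer than $\kappa$ points of $\Lambda$. This gives $\mathrm{non}(\mathcal M)\le\kappa$ and $\mathrm{cov}(\mathcal M)=\theta$. Finally, $\mathrm{MA}_{<\kappa}(\mathrm{ccc})$ gives $\mathrm{non}(\mathcal M)\ge\kappa$.

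### Step 5: $\mathrm{cof}(\mathcal I)=\theta$

If $Z\subseteq X_g$ and $|Z|<\mathrm{cov}(\mathcal M)$, choose $y\in\bigcap_{z\in Z}E_z$. Then $Z\subseteq E_y\in\mathcal I$. Therefore
$$\theta=\mathrm{cov}(\mathcal M)\le\mathrm{non}(\mathcal I)\le\mathrm{cof}(\mathcal I)\le\mathfrak c=\theta .$$
This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

We define $\mathcal K$ and $\mathcal L$ on convenient uncountable Polish spaces. Borel isomorphisms transfer them to $2^\omega$.

For $A\subseteq2^\omega$, let $\widehat A$ be the disjoint union of the powers $A^k$, $1\le k<\omega$. Let $\mathcal K$ be the ideal on $\widehat{2^\omega}$ with base $\{\widehat A:A\in\mathcal N\}$. It is a $\sigma$-ideal with a Borel base, and $\mathrm{add}(\mathcal K)\ge\mathrm{add}(\mathcal N)$.

Let $\mathcal L$ consist of the sets $B\subseteq2\times2^\omega$ whose section $B_0$ is countable and whose section $B_1$ is null.

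Theorem C follows at once from Theorem A and the next proposition.

**Proposition 6 (ZFC).**

1. $\mathrm{cofin}^*(\mathcal N)=\mathrm{add}(\mathcal N)$.
2. $\mathrm{cofin}^-(\mathcal K)=\mathrm{add}(\mathcal N)$ and $\mathrm{cv}(\mathcal N)\le\mathrm{cofin}(\mathcal K)\le\mathrm{cofin}(\mathcal N)$.
3. $\mathrm{cofin}(\mathcal L)=\aleph_1$ and $\mathrm{cofin}^+(\mathcal L)=\mathrm{cofin}^+(\mathcal N)$.

*Proof.* Fix an increasing sequence $\langle A_\xi:\xi<\mathrm{add}(\mathcal N)\rangle$ of nonempty null sets whose union is not null. Put $\mathcal H_\xi=\{A\in\mathcal N:A_\xi\not\subseteq A\}$.

*Clause 1.* The $\mathcal H_\xi$ are increasing proper subfamilies of $\mathcal N$, closed under subsets, with union $\mathcal N$. The reverse inequality is proved like the first inequality of (1).

*Clause 2.* Let $\mathcal J_\xi$ be the ideal generated by $\{\widehat A:A\in\mathcal H_\xi\}$. These ideals increase and have union $\mathcal K$. Given $C_1,\dots,C_k\in\mathcal H_\xi$, choose $z_l\in A_\xi\setminus C_l$. Then $(z_1,\dots,z_k)\in\widehat{A_\xi}\setminus\bigcup_l\widehat{C_l}$. So $\widehat{A_\xi}\notin\mathcal J_\xi$, and $\mathrm{cofin}^-(\mathcal K)=\mathrm{add}(\mathcal N)$.

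A chain of proper $\sigma$-subideals of $\mathcal N$ pulls back to one for $\mathcal K$ under $B\mapsto B\cap(2^\omega)^1$. Hence $\mathrm{cofin}(\mathcal K)\le\mathrm{cofin}(\mathcal N)$.

Now let $\mathcal K_\zeta$ ($\zeta<\mu$) be proper $\sigma$-subideals of $\mathcal K$, where $\mu<\mathrm{cv}(\mathcal N)$. Since $\mathcal K_\zeta$ is closed under countable unions, there are a null set $C_\zeta$ and an integer $k_\zeta\ge1$ with $C_\zeta^{k_\zeta}\notin\mathcal K_\zeta$. Choose an ultrafilter $U_\zeta$ on $C_\zeta^{k_\zeta}$ containing no member of $\mathcal K_\zeta$. For $1\le l\le k_\zeta$, the family
$$\big\{A\in\mathcal N:\{z\in C_\zeta^{k_\zeta}:z_l\in A\}\notin U_\zeta\big\}$$
is a subideal of $\mathcal N$ which omits $C_\zeta$. There are fewer than $\mathrm{cv}(\mathcal N)$ of these subideals, so some null set $A$ lies in none of them. Then $(A\cap C_\zeta)^{k_\zeta}\in U_\zeta$ for every $\zeta$, and so $\widehat A\notin\bigcup_\zeta\mathcal K_\zeta$. This proves $\mathrm{cv}(\mathcal N)\le\mathrm{cofin}(\mathcal K)$.

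*Clause 3.* Fix distinct points $z_\eta\in2^\omega$, $\eta<\omega_1$. The $\sigma$-ideals
$$\{B\in\mathcal L:z_\eta\notin B_0\text{ for all }\eta\ge\xi\},\qquad \xi<\omega_1,$$
witness $\mathrm{cofin}(\mathcal L)=\aleph_1$.

A $\sigma$-subideal of $\mathcal L$ containing all singletons contains every countable set, so it is determined by its restriction to $\{1\}\times2^\omega$. These subideals are therefore in order-preserving bijection with the $\sigma$-subideals of $\mathcal N$ containing all singletons. Hence $\mathrm{cofin}^+(\mathcal L)=\mathrm{cofin}^+(\mathcal N)$. ∎
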